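\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\def\vec#1{\boldsymbol{#1}}
\DeclareMathOperator{\erf}{erf}

\title{Tetraquark bound states from quark exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sufficient condition for the chromoelectric binding of $QQ\bar q\bar q$ that involves only two-body quantities. A mass ratio $M/m\ge9.72$ suffices for a linear potential, where the published estimate is about 32, and $M/m\ge12.5$ for a standard Coulomb-plus-linear one, where it is about 18. The attraction is due to quark exchange, with the heavy pair mostly in a color sextet. For harmonic confinement, there are infinitely many bound states at any mass ratio, equal masses included.
\end{abstract}

\section{Introduction}
Of all the flavor contents that can be given to a multiquark, $QQ\bar q\bar q$ is the one whose stability is best understood. The credit usually goes to the attraction between the heavy quarks, to the point that the diquark has become ``the tree that hides the forest''\,\footnote{L'arbre qui cache la for\^et (French saying).}. In their review~\cite{review}, Richard, Valcarce and Vijande state that the chromoelectric model does not bind equal masses, and that it binds $QQ\bar q\bar q$ beyond a critical mass ratio, which they leave undetermined. They also propose to study quark exchange between the two mesons, seen as another reading of the $QQ$ attraction. We show that quark exchange is a binding mechanism of its own, and that it yields explicit and rigorous bounds on the critical ratio.

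The model and the results are given in Sec.~\ref{se:model}. The binding criterion is proved in Sec.~\ref{se:exch} and applied to the usual potentials in Sec.~\ref{se:ratios}. Harmonic confinement is treated in Sec.~\ref{se:ho}, and Sec.~\ref{se:outlook} lists what remains open.

\section{Chromoelectric binding}\label{se:model}
Consider $(1,2,3,4)=QQ\bar q\bar q$ in an overall color singlet, with the center-of-mass motion removed, governed by
\begin{equation}\label{eq:H}
H=\frac{\vec p_1^2+\vec p_2^2}{2M}+\frac{\vec p_3^2+\vec p_4^2}{2m}+V~,\qquad
V=-\frac{3}{16}\sum_{i<j}\tilde\lambda_i.\tilde\lambda_j\,v(r_{ij})~,\qquad
v(r)=-\frac{\kappa}{r}+\sigma\,r^\beta~,
\end{equation}
where $\kappa\ge0$, $\sigma>0$ and $0<\beta\le2$. A constant added to $v$ would play no role. The units are such that the reduced mass $\mu$ of $Q\bar q$ is $1/2$, so that $1+M/m=2M$. The meson Hamiltonian $h=\vec p^2+v$ has a normalized ground state $\phi>0$, with energy $E$ and kinetic energy $K$. A bound state is an eigenstate of $H$ below $2E$.

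Binding at large $M/m$ goes back to Ader, Richard and Taxil~\cite{ART}. To our knowledge, the critical ratio has been estimated only numerically, one potential at a time. With color mixing, Ref.~\cite{RVV} finds about 32 for a linear potential, and about 18 for $\beta=1$, $\kappa=0.4$, $\sigma=0.2\,\mathrm{GeV}^2$, $m=0.3\,$GeV. It also finds $bb\bar u\bar d$, with $M/m=16.6$, barely bound by the central part of the AL1 potential~\cite{AL1}. An earlier calculation with a linear potential stays slightly above the threshold at $M/m=10$~\cite{VVR}. See~\cite{R26} for a recent survey.

The pure Coulomb case is better known. Czarnecki, Leng and Voloshin~\cite{CLV} obtained a critical ratio close to 6.6 and noticed a shallower state of opposite symmetry. Allaman et al.~\cite{Allaman} found a molecular type of tetraquark at large $N_c$ in the Born--Oppenheimer approximation. With confinement, exchange potentials between $B$ mesons were computed by Barnes et al.~\cite{Barnes}, in the Born approximation and with Gaussian mesons. These works are the closest to the mechanism used here.

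Our main result is the following. Let $E'$ be the ground-state energy of $2\,\vec p^2+v$, and
\begin{equation}\label{eq:d}
\bar v=\int\phi(r)^2\,v(\sqrt2\,r)\,d^3r~,\qquad d=\frac{E'+\bar v-2E}{K}~.
\end{equation}
\emph{The Hamiltonian~\eqref{eq:H} has a bound state whenever}
\begin{equation}\label{eq:crit}
d\ge\frac14\qquad\text{\emph{and}}\qquad 1+\frac Mm\ge\frac{5.94}{d-0.054}~.
\end{equation}
Together with two complementary arguments, this leads to Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Potential & Binding proved for & Estimate of~\cite{RVV}\\
\hline
$\kappa=0$, $1\le\beta\le2$ & $M/m\ge9.72$ & $\simeq32$ for $\beta=1$\\
$\beta=1$, $\kappa=0.4$, $\sigma=0.2\,\mathrm{GeV}^2$, $m=0.3\,$GeV & $M/m\ge12.5$ & $\simeq18$\\
central part of AL1, $m=0.315\,$GeV & $M/m\ge14$ & barely bound at 16.6\\
$\kappa=0$, any $\beta$ & $M/m\ge17$ & \\
$\beta=1$, any $\kappa$, $\sigma$, $m$ & $M/m\ge20$ & \\
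harmonic, or close enough to it & any $M/m$ & \\
\hline
\end{tabular}
\caption{Sufficient conditions for the binding of $QQ\bar q\bar q$ without spin forces.}\label{tab}
\end{table}

The color algebra is conveniently expressed with
\begin{equation}
A=v_{13}+v_{24}~,\qquad B=v_{14}+v_{23}~,\qquad C=v_{12}+v_{34}~,
\end{equation}
where $v_{ij}=v(r_{ij})$. The states $|1\rangle=(13)_1(24)_1$ and $|1'\rangle=(14)_1(23)_1$ obey
\begin{equation}\label{eq:color}
\langle1'|1\rangle=\frac13~,\quad \langle1|V|1\rangle=A~,\quad
\langle1'|V|1'\rangle=B~,\quad \langle1'|V|1\rangle=\frac{A+B-C}{3}~.
\end{equation}
In the orthonormal basis made of $|1\rangle$ and $|8\rangle=(3|1'\rangle-|1\rangle)/\sqrt8$, this means
\begin{equation}\label{eq:18}
V_{11}=A~,\qquad V_{18}=\frac{B-C}{\sqrt8}~,\qquad V_{88}=\frac{7B+2C-A}{8}~.
\end{equation}

As some color factors are negative, one should check that the continuum does not extend below $2E$. Let $A$, $B$, $C$ and $V$ refer, in this paragraph only, to the confining term. For $0<\beta\le2$, there are Euclidean vectors $e_i$ such that $\sigma r_{ij}^\beta=\|e_i-e_j\|^2$~\cite{Schoenberg}. Hence $A+B-C=\|e_1+e_2-e_3-e_4\|^2\ge0$ and, by permutation, $|B-C|\le A$. For $A\le B$, one has $V_{88}\ge3B/4$, and the determinant of $V-A+A^2/(2B)$ is at least $A^2(1-A/B)^2/4$. Thus
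\begin{equation}
V\ge A\left(1-\frac{A}{2B}\right)\quad\text{for }A\le B~,
\end{equation}
and similarly with $A\leftrightarrow B$. The Coulomb terms are bounded by an arbitrarily small fraction of the kinetic energy plus a constant, so $H$ is bounded below. Now cover the configurations of large size $\varrho$ with the regions $A<2\epsilon B$, $B<2\epsilon A$ and $\epsilon<A/B<1/\epsilon$. A smooth partition of unity costs an energy $O(\varrho^{-2})$. In the third region, $V\to+\infty$. In the first two, the Coulomb terms between the mesons tend to zero, and the color factors inside the mesons are at most 1. The energy there is thus at least $2E_\epsilon-o(1)$, where $E_\epsilon$ is the meson energy for the strength $(1-\epsilon)\sigma$. By Persson's theorem, the essential spectrum starts at the lowest energy of states supported arbitrarily far away, see, e.g.,~\cite{CFKS}. Letting $\epsilon\to0$, it does not start below $2E$. Any trial state with $\langle H-2E\rangle<0$ therefore implies a bound state.

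\section{Quark exchange}\label{se:exch}
A small error on the meson energy can hide a weak binding. We thus keep the \emph{exact} meson wavefunction, in a trial state of the Heitler--London type~\cite{HL},
\begin{equation}\label{eq:trial}
\Psi=F(R)\,\Psi_0~,\quad \Psi_0=\Phi\,|1\rangle+\Phi'\,|1'\rangle~,\quad
\Phi=\phi(r_{13})\,\phi(r_{24})~,\quad \Phi'=\phi(r_{14})\,\phi(r_{23})~.
\end{equation}
Here $\vec R=\vec r_2-\vec r_1$, and $F$ is real, smooth and, for the moment, of compact support. Define
\begin{equation}
\rho_{\vec R}(\vec x)=\phi(\vec x)\,\phi(\vec x-\vec R)~,\quad
S(R)=\int\rho_{\vec R}~,\quad
L(R)=\iint\rho_{\vec R}(\vec x)\,\rho_{\vec R}(\vec y)\,v(|\vec x-\vec y|)\,d^3x\,d^3y~.
\end{equation}

From~\eqref{eq:color} and $h\phi=E\phi$, one gets $\Psi_0^\dagger(H-2E)\Psi_0=\Phi\,\Phi'\,(A+B-2C)/3$ at each point. An integration by parts gives
\begin{equation}
\langle\Psi|H-2E|\Psi\rangle=\int\Big[\frac{|\nabla F|^2}{M}\,\Psi_0^\dagger\Psi_0+F^2\,\Psi_0^\dagger(H-2E)\Psi_0\Big]~.
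\end{equation}
We integrate over the antiquarks at fixed $\vec R$. Since $v\phi=(E+\Delta)\phi$, each of the four terms of $\Phi\Phi'(A+B)$ contributes $S\,(E+\Delta)S$. The result, with no adiabatic approximation, is
\begin{equation}\label{eq:HL}
\begin{gathered}
\mathcal E\equiv\frac12\langle\Psi|H-2E|\Psi\rangle=\int\Big[\frac1M\Big(1+\frac{S^2}{3}\Big)|\nabla F|^2+\frac13\,J\,F^2\Big]d^3R~,\\
J=2\,S\,(E+\Delta)S-v\,S^2-L~.
\end{gathered}
\end{equation}
The sign of the effect is easily seen. As $\Phi\Phi'$ is invariant under $(12)\leftrightarrow(34)$, one has $\int L=\int vS^2$. Hence $\int J=-2\langle S|h-E|S\rangle$, which is negative by the variational principle.

To make this quantitative without knowing $\phi$, we shall prove that
\begin{equation}\label{eq:two}
S(R)\ge\exp(-K R^2/6)~,\qquad L(R)\ge\bar v\,S(R)^2~.
\end{equation}
Both follow from the fact that $\phi$ is a superposition of Gaussians with \emph{positive} weights,
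\begin{equation}\label{eq:mix}
\phi(r)=\int_0^\infty e^{-a r^2}\,d\nu(a)~,\qquad \nu\ge0~.
\end{equation}
A similar representation is used in the theory of the polaron~\cite{MV}.

To establish~\eqref{eq:mix}, let $\mathcal G$ be the cone of square-integrable functions of this form. By Bernstein's theorem, they are those that are completely monotone in $t=r^2$. This property is preserved by products and by pointwise limits, and it holds for $e^{-f}$ if $f'$ is completely monotone~\cite{SSV}. The cone is closed in $L^2$. Indeed, a convergent sequence has a subsequence that converges almost everywhere, and thus, by convexity in $t$, for every $t>0$. Now replace $-\kappa/r$ by $-\kappa(r^2+\epsilon)^{-1/2}$, and call $v_\epsilon$ the resulting potential. Its derivative with respect to $t$ is completely monotone, so multiplication by the bounded function $e^{-\tau v_\epsilon}$ preserves $\mathcal G$ for $\tau>0$. So does $e^{\tau\Delta}$, which maps a Gaussian onto a Gaussian, and, by the Trotter formula, so does $\exp[-\tau(\vec p^2+v_\epsilon)]$. Acting on a Gaussian, normalizing and letting $\tau\to\infty$, one finds that the ground state $\phi_\epsilon$ is in $\mathcal G$. Finally, $v_\epsilon$ decreases to $v$ as $\epsilon\to0$, and the ground state of $h$ is isolated and non-degenerate, so $\phi_\epsilon\to\phi$ in $L^2$.

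With $G_s(\vec x)=(\pi s)^{-3/2}\exp(-x^2/s)$, Eq.~\eqref{eq:mix} gives
\begin{equation}
\rho_{\vec R}(\vec x)=\int dP\;e^{-kR^2}\,G_s(\vec x-a's\,\vec R)~,\qquad
s=\frac1{a+a'}~,\quad k=\frac{a\,a'}{a+a'}~,
\end{equation}
where $dP=(\pi s)^{3/2}d\nu(a)\,d\nu(a')$ is a probability measure. Thus $S=\int e^{-kR^2}dP$ and $K=6\int k\,dP$, and the first inequality in~\eqref{eq:two} is Jensen's.

For the second one, let
\begin{equation}
U(s)=\int G_s\,v=-\frac{2\kappa}{\sqrt{\pi s}}+\frac{2\sigma}{\sqrt\pi}\,\Gamma\Big(\frac{3+\beta}2\Big)\,s^{\beta/2}~.
\end{equation}
This function is increasing and concave, and $\bar v=\int U(2s)\,dP$. In $L$, two components of widths $s$ and $\tilde s$ produce the average of $v$ over a displaced Gaussian $G_{s+\tilde s}$. As $v$ increases with $r$, the displacement can only raise this average. It is therefore at least $U(s+\tilde s)\ge[U(2s)+U(2\tilde s)]/2$, and
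\begin{equation}\label{eq:L}
L(R)\ge S(R)\int e^{-kR^2}\,U(2s)\,dP~.
\end{equation}
The two factors in the integral decrease with both $a$ and $a'$. They are positively correlated, by the following two-variable case of the FKG inequality~\cite{FKG}. At fixed $a$, two decreasing functions of $a'$ have a non-negative covariance. For $a_2>a_1$, the ratio of the conditional densities of $a'$ is proportional to $[(a_1+a')/(a_2+a')]^{3/2}$, which increases with $a'$. So the conditional mean of each factor decreases with $a$, and these two means also have a non-negative covariance. The integral in~\eqref{eq:L} is thus at least $S\,\bar v$, which completes the proof of~\eqref{eq:two}.

We now return to~\eqref{eq:HL}. The identity $\int F^2S\Delta S=\int S^2|\nabla F|^2-\int|\nabla(FS)|^2$, the bound on $L$, and $2\,\vec p^2+v\ge E'$ give
\begin{equation}
\begin{split}
\int JF^2&\le-\langle FS|2\,\vec p^2+v|FS\rangle+(2E-\bar v)\int F^2S^2+2\int S^2|\nabla F|^2\\
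&\le\int S^2\big(2\,|\nabla F|^2-d\,K\,F^2\big)~,
\end{split}
\end{equation}
and therefore
\begin{equation}\label{eq:bound}
\mathcal E\le\frac1M\int|\nabla F|^2-\frac13\int S^2\Big[d\,K\,F^2-\Big(2+\frac1M\Big)|\nabla F|^2\Big]~.
\end{equation}

We choose $F$ with the tail of a zero-energy state,
\begin{equation}
F(R)=\frac{\erf(\alpha R)}{R}=\frac{2\alpha}{\sqrt\pi}\int_0^1e^{-\alpha^2u^2R^2}du~,\qquad \alpha^2=\frac K6~.
\end{equation}
It is not normalizable. However, if it is multiplied by a smooth cut-off $\chi(R/\ell)$, each integral in~\eqref{eq:bound} tends to its uncut value as $\ell\to\infty$. It is thus enough that the right-hand side be negative for $F$ itself.

The integral representation shows that $0\le-F'/F\le2\alpha^2R/3$, and the growth of $RF$ that $-F'/F\le1/R$. Hence $|\nabla F|^2\le KF^2/9$. The conditions~\eqref{eq:crit} imply $2\le8d$ and $1/M\le d$, so the square bracket in~\eqref{eq:bound} is non-negative. One can then replace $S^2$ by its lower bound $e^{-2\alpha^2R^2}$. With $\omega=\arcsin(1/3)$, the integrals are
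\begin{equation}
\begin{gathered}
I=\int|\nabla F|^2=4\alpha\sqrt{2\pi}~,\qquad K\int e^{-2\alpha^2R^2}F^2=3\,\omega\,I~,\\
\int e^{-2\alpha^2R^2}|\nabla F|^2=2\,(\tan\omega-\omega)\,I~.
\end{gathered}
\end{equation}
The second comes from $N(b)=\int_0^\infty e^{-bt^2}\erf^2t\,dt=(\pi b)^{-1/2}\arcsin[1/(1+b)]$. For the third, $|\nabla F|^2=\frac12\Delta F^2-F\Delta F$ leads to $4\pi\alpha\,[-8N'(2)-6N(2)+1/(3\sqrt\pi)]$. As $\omega=0.339837$ and $\tan\omega=0.353553$ to six places,
\begin{equation}
\frac{\mathcal E}{I}\le\frac1M+\frac23\Big(2+\frac1M\Big)(\tan\omega-\omega)-\omega\,d
<\omega\,\Big(\frac{2.97}{M}+0.054-d\Big)~.
\end{equation}
Since $2M=1+M/m$, the last expression is negative or zero under~\eqref{eq:crit}, and the criterion is proved.

In the state~\eqref{eq:trial}, the $QQ$ pair is a color sextet with probability $2(1+S^2)/(3+S^2)>2/3$ at given $R$. Its mean color factor is $-S^2/(3+S^2)$, so the direct $QQ$ force is on average \emph{repulsive} at every distance. Moreover, $\Psi$ is even under the exchange of the positions and colors of the two quarks, whereas the usual diquark state is odd. The two do not mix under $H$.

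\section{Critical mass ratios}\label{se:ratios}
For $\kappa=0$, the virial theorem and scaling, see, e.g.,~\cite{QR}, give $\langle v\rangle=2K/\beta$, $\bar v=2^{\beta/2}\langle v\rangle$ and $E'=2^{\beta/(\beta+2)}E$. Thus
\begin{equation}
d=\frac{\beta+2}{\beta}\big(2^{\beta/(\beta+2)}-1\big)+\frac2\beta\big(2^{\beta/2}-1\big)-1~.
\end{equation}
This increases with $\beta$, since $(2^x-1)/x$ increases with $x$. For $\beta\ge1$, one has $d\ge3\cdot2^{1/3}+2\sqrt2-6>0.60818$, and~\eqref{eq:crit} holds for $M/m\ge9.72$. For any $\beta$, one has $d>2\ln2-1>0.386$, and it holds for $M/m\ge17$.

For the Coulomb-plus-linear potential, a rescaling gives $h=\vec p^2+r-g/r$, with $g=\kappa\,(4\mu^2/\sigma)^{1/3}$ in terms of the original parameters. Its ground-state energy $E=e(g)$ is concave in $g$, and $e_0=e(0)=2.33810\ldots$ is the opposite of the first zero of the Airy function. By the virial theorem, there is a $\theta\in[0,1)$ such that
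\begin{equation}\label{eq:vir}
g\,\langle r^{-1}\rangle=2\theta K~,\quad \langle r\rangle=2(1-\theta)K~,\quad E=(3-4\theta)K~,\quad \bar v=\frac{3E-K}{\sqrt8}~.
\end{equation}
Scaling and concavity give
\begin{equation}
E'=2^{1/3}\,e(2^{-2/3}g)\ge(2^{1/3}-2^{-1/3})\,e_0+2^{-1/3}E~.
\end{equation}
The trial function $\exp(-c\,r^{3/2})$, with $c$ such that $\langle\vec p^2\rangle=1$, gives
\begin{equation}\label{eq:Eup}
E\le1+\frac34\,\Gamma(8/3)^{3/2}-\frac{4\,\Gamma(4/3)}{3\,\Gamma(8/3)^{1/2}}\,g\le2.3842-0.9706\,g~.
\end{equation}
Also, $3K=E+2g\langle r^{-1}\rangle$ and $\langle r^{-1}\rangle\le\sqrt K\le(1+K)/2$, so that $K\le(E+g)/(3-g)$ for $g<3$. Inserting these bounds in~\eqref{eq:d}, one obtains, for $g\le1.15$,
\begin{equation}
d\ge\frac{(2^{1/3}-2^{-1/3})\,e_0-(2-2^{-1/3}-3/\sqrt8)\,E}{K}-\frac1{\sqrt8}
\ge\frac{(3-g)(0.7428+0.1413\,g)}{2.3842+0.0294\,g}-0.3536~.
\end{equation}
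The last expression decreases with $g$. It exceeds $0.494$, $0.450$ and $0.339$ at $g=0.5$, $0.7$ and $1.15$, respectively. The system is thus bound for
\begin{equation}
M/m\ge12.5\ \text{ if }g\le0.5~,\qquad M/m\ge14\ \text{ if }g\le0.7~,\qquad M/m\ge20\ \text{ if }g\le1.15~.
\end{equation}
As $\mu<m$, the second potential of Table~\ref{tab} has $g<0.49$ for every $M$. For AL1, with $\kappa=0.5069$ and $\sigma=0.1653\,\mathrm{GeV}^2$, one has $g<0.68$.

For $g>1.15$, the usual diquark mechanism takes over. First, $\theta\ge0.47$. Indeed, using $\phi$ as a trial function for $\vec p^2+r$ gives $e_0\le(3-2\theta)K$. So $\theta<0.47$ would imply $E\ge e_0(3-4\theta)/(3-2\theta)>1.27$, in conflict with~\eqref{eq:Eup}.

Now take the color state $\bar33$, for which $\langle V\rangle=C/2+(A+B)/4$, times a product of Gaussians in $\vec r_2-\vec r_1$, $\vec r_4-\vec r_3$ and $(\vec r_3+\vec r_4-\vec r_1-\vec r_2)/2$. Write the mean squares of these vectors as $9X^2/(4K)$, $9Y^2/(4K)$ and $9Z^2/(4K)$. Each $Q\bar q$ separation is then Gaussian, with a parameter $W^2=Z^2+(X^2+Y^2)/4$. By~\eqref{eq:vir}, a Gaussian of parameter $X$ has a mean potential
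\begin{equation}
\sqrt{\frac6\pi}\,\frac{X}{\sqrt K}-g\,\sqrt{\frac8{3\pi}}\,\frac{\sqrt K}{X}
\le K\Big[2.009\,(1-\theta)\,X-1.842\,\frac\theta X\Big]\equiv K\,w(X)~.
\end{equation}
We have used $\langle r^{-1}\rangle\le\sqrt K$ and $\langle r\rangle\sqrt K\ge2(e_0/3)^{3/2}$, the latter being $\vec p^2+r\ge e_0$ optimized over dilations. Hence
\begin{equation}
\frac{\langle H\rangle-2E}{K}\le\frac1{MX^2}+\frac{2-1/M}{Y^2}+\frac1{2Z^2}+\frac{w(X)+w(Y)}2+w(W)-6+8\theta~.
\end{equation}
For $X=0.36$, $Y=1.5$, $W=1.2$ and $1/M\le2/21$, this is less than $0.453-0.986\,\theta$, which is negative. So $M/m\ge20$ ensures binding for every Coulomb-plus-linear potential.

\section{Harmonic confinement}\label{se:ho}
For $v=r^2$, \emph{the Hamiltonian~\eqref{eq:H} has infinitely many bound states for any masses, including $M=m$}. The reason is the inverse-square van der Waals potential between the mesons. This tail is well known, see, e.g., Greenberg and Lipkin~\cite{GL} and Weinstein and Isgur~\cite{WI}. What we add is that its strength always exceeds the critical value for binding.

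Let $\vec x=\vec r_3-\vec r_1$, $\vec y=\vec r_4-\vec r_2$, and let $\vec z$ join the centers of mass of $(13)$ and $(24)$. The kinetic energy is $\vec p_x^2+\vec p_y^2+\eta\,\vec p_z^2$, with $\eta=1/(M+m)\le1/2$. Here $B-C=2\,\vec x.\vec y$ and $\phi\propto e^{-r^2/2}$, so that $\langle(\vec x.\vec y)^2\rangle=3/4$. For
\begin{equation}
\Psi=\phi(x)\,\phi(y)\Big[f(z)\,|1\rangle+\frac{2}{\sqrt3}\,\vec x.\vec y\;u(z)\,|8\rangle\Big]~,
\end{equation}
Eq.~\eqref{eq:18} gives exactly
\begin{equation}
\langle\Psi|H-2E|\Psi\rangle=\int\Big[\eta\,|\nabla f|^2+\eta\,|\nabla u|^2+\sqrt{\frac32}\,f\,u+\Big(\frac94z^2+c\Big)u^2\Big]d^3z~.
\end{equation}
The terms of $V_{88}$ linear in $\vec z$ have dropped out by parity, and $c$ is a constant, bounded uniformly in the masses. With $u=-\sqrt6\,f/(9z^2)$ and $f(z)=f_0(z/\ell)$, where $f_0$ is smooth and supported in a spherical shell,
\begin{equation}\label{eq:hardy}
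\langle\Psi|H-2E|\Psi\rangle\le\frac\ell2\int\Big[|\nabla f_0|^2-\frac{f_0^2}{3z^2}\Big]d^3z+O(1/\ell)~.
\end{equation}
The constant $1/4$ in Hardy's inequality $\int|\nabla f_0|^2\ge\frac14\int f_0^2/z^2$ is optimal among such functions. Since $1/3>1/4$, the integral in~\eqref{eq:hardy} is negative for a suitable $f_0$. A rapidly increasing sequence of large $\ell$ then provides trial states with disjoint supports, all below the threshold, and the min-max principle gives infinitely many bound states. The Pauli principle does not remove them: they can be chosen even or odd under each space-color exchange, and either sign is compensated by a spin singlet or triplet.

For any $n$ of these trial states, the matrix elements of $H-2E$ are continuous in $\kappa$ and $\beta$, uniformly in the masses at fixed $\mu$. So at least $n$ bound states survive when $\kappa$ and $2-\beta$ are small enough. The absence of binding for equal masses, stated in~\cite{review}, thus depends on the shape of the potential and cannot be deduced from the color algebra alone.

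\section{Outlook}\label{se:outlook}
Chromoelectric forces bind $QQ\bar q\bar q$ at a lower mass ratio than previously estimated, by more than a factor of three for linear confinement. Quark exchange achieves this without any net attraction between the heavy quarks.

The conditions of Table~\ref{tab} are only sufficient. They do not determine the critical ratio, nor which of the two symmetry sectors binds first. Our uniform bounds are weaker than the numerical estimates for $r^{0.1}$~\cite{RVV} and near the Coulomb limit~\cite{CLV}. For realistic potentials, the absence of binding at $M=m$ still rests on numerical evidence.

The state of Sec.~\ref{se:exch} has the $QQ$ pair in spin 0. With $\bar u$ and $\bar d$ antiquarks, it corresponds to $I(J^P)=0(1^+)$ or $1(0^+)$. Whether it survives the chromomagnetic forces is not addressed here. As for the states of Sec.~\ref{se:ho}, they rely on a long-range force that is regarded as an artifact of pairwise confinement~\cite{GL}. They are a property of the model, not a prediction for $cc\bar c\bar c$.

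\begin{thebibliography}{99}
\bibitem{review} J.-M.~Richard, A.~Valcarce and J.~Vijande, \emph{Multiquark bound states and resonances}, arXiv:2601.22842.
\bibitem{ART} J.-P.~Ader, J.-M.~Richard and P.~Taxil, Phys.\ Rev.\ D \textbf{25} (1982) 2370.
\bibitem{RVV} J.-M.~Richard, A.~Valcarce and J.~Vijande, \emph{Few-body quark dynamics for doubly-heavy baryons and tetraquarks}, Phys.\ Rev.\ C \textbf{97} (2018) 035211, arXiv:1803.06155.
\bibitem{AL1} C.~Semay and B.~Silvestre-Brac, Z.\ Phys.\ C \textbf{61} (1994) 271.
\bibitem{VVR} J.~Vijande, A.~Valcarce and J.-M.~Richard, \emph{Adiabaticity and color mixing in tetraquark spectroscopy}, arXiv:1301.6212, Table~I, model~C.
\bibitem{R26} J.-M.~Richard, \emph{Stability of the hydrogen molecule and related issues}, arXiv:2606.31622.
\bibitem{CLV} A.~Czarnecki, B.~Leng and M.B.~Voloshin, \emph{Stability of tetrons}, arXiv:1708.04594.
\bibitem{Allaman} H.~Allaman, M.~Ekhterachian, F.~Nardi, R.~Rattazzi and S.~Stelzl, \emph{Tetraquarks at large $M$ and large $N$}, arXiv:2407.18298.
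\bibitem{Barnes} T.~Barnes, N.~Black, D.J.~Dean and E.S.~Swanson, \emph{$BB$ intermeson potentials in the quark model}, arXiv:nucl-th/9902068.
\bibitem{Schoenberg} I.J.~Schoenberg, Trans.\ Amer.\ Math.\ Soc.\ \textbf{44} (1938) 522.
\bibitem{CFKS} H.L.~Cycon, R.G.~Froese, W.~Kirsch and B.~Simon, \emph{Schr\"odinger Operators}, Springer (1987), Chap.~3.
\bibitem{HL} W.~Heitler and F.~London, Z.\ Phys.\ \textbf{44} (1927) 455.
\bibitem{MV} C.~Mukherjee and S.R.S.~Varadhan, Comm.\ Pure Appl.\ Math.\ \textbf{73} (2020) 350.
\bibitem{SSV} R.L.~Schilling, R.~Song and Z.~Vondra\v cek, \emph{Bernstein Functions}, De Gruyter (2012), Chaps.~1 and~3.
\bibitem{FKG} C.M.~Fortuin, P.W.~Kasteleyn and J.~Ginibre, Commun.\ Math.\ Phys.\ \textbf{22} (1971) 89.
\bibitem{QR} C.~Quigg and J.L.~Rosner, Phys.\ Rept.\ \textbf{56} (1979) 167.
\bibitem{GL} O.W.~Greenberg and H.J.~Lipkin, Nucl.\ Phys.\ A \textbf{370} (1981) 349.
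\bibitem{WI} J.~Weinstein and N.~Isgur, Phys.\ Rev.\ D \textbf{27} (1983) 588.
\end{thebibliography}

\end{document}
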